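\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bU}{\boldsymbol{U}}

\title{On complete dependence under prescribed margins\\ and the range of multivariate dependence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower-dimensional margins of a density never rule out complete dependence. We prove that for every absolutely continuous distribution and every $k$ there is a distribution with exactly the same $k$-dimensional margins under which any $k$ coordinates determine all the others. More generally, if the laws of finitely many linear projections are prescribed, we characterize the projections that can determine the whole vector, and we show that countably many of them can do so at once. As a consequence, Sudakov's theorem on the common independent complement of two partitions extends to any finite number of projections. This yields a Birkhoff-type decomposition in every dimension and a Rosenblatt-type transformation that serves all orderings of the coordinates simultaneously. We also find, up to its boundary, the joint range of a dependence measure such as $\zeta^1$ or the Azadkia--Chatterjee coefficient over all responses and all sets of predictors: the information gain inequality is the only restriction. Finally, we show that knowing all proper margins does not make complete dependence testable.
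\end{abstract}

\section{Introduction}

Let $Y$ be a response and $\bX=(X_1,\ldots,X_d)$ a vector of predictors, all with continuous distribution functions. Griessenberger, Junker and Trutschnig \cite{GJT} ask the following of a number $\delta(\bX,Y)$ that is to express how strongly $Y$ depends on $\bX$:
\begin{enumerate}
\item[(N)] It lies in $[0,1]$.
\item[(I)] It equals $0$ exactly under independence.
\item[(C)] It equals $1$ exactly under complete dependence, that is, when $Y$ is a function of $\bX$.
\item[(S)] It is unaffected by strictly monotone changes of scale.
\item[(IG)] It does not decrease when a predictor is added (information gain).
\end{enumerate}
Their measure $\zeta^1$ has these properties, and so has the coefficient $\xi$ of Chatterjee \cite{Ch} and of Azadkia and Chatterjee \cite{AC}. Both become hard to estimate as $d$ grows, so in practice one looks at pairs, at small groups of variables, or at a few projections. Two basic questions arise: (i) what do such lower-dimensional distributions imply about the dependence of $Y$ on $\bX$, and (ii) how are the dependence values of different groups of variables related?

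A first answer to (i) is given in \cite[Section 5]{GJT}: $\zeta^1(\bX,Y)$ can be arbitrarily close to $1$ although $Y$ is independent of each $X_i$. This example, like Joffe's almost deterministic $k$-wise independent variables \cite{Jo}, uses modular arithmetic and depends on the margins being uniform; see \cite{DFT,GKZ} for more on measures with uniform multivariate margins. The case of univariate margins is classical. Mutually completely dependent copulas are dense \cite{KS,MST} and even co-meager (see \cite[Theorem 3.8]{DT}), with statistical consequences worked out in \cite{BD}. A deeper result is due to Sudakov (\cite{Su70} for bounded densities, \cite[Chapter III]{Su79} in general): if $(X_1,X_2)$ has a density, then some function $U$ of $(X_1,X_2)$ is independent of $X_1$, is independent of $X_2$, and together with either variable determines the other. For overlapping margins, and for finitely many projections, the closest result known to us is that of Gutmann, Kemperman, Reeds and Shepp \cite{GKRS}: a density bounded by $1$ has the same projections as an indicator function.

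Our main result, Theorem \ref{thm:main}, treats arbitrary densities and arbitrary finite families of linear projections. For copulas it implies the following.
\begin{quote}
\emph{Let $A$ be an absolutely continuous copula of dimension $\rho$, and let $1\le k<\rho$. Then $A$ is a uniform limit of copulas that have exactly the same $k$-dimensional margins as $A$ and under which any $k$ coordinates determine all the others.}
\end{quote}
In particular, one can keep the law of $\bX$ and the joint law of $Y$ with every proper subvector of $\bX$, and still have $\zeta^1(\bX,Y)=1$. The density need not be bounded, positive or continuous, but absolute continuity cannot be dropped. The same theorem extends Sudakov's result to any finite number of possibly overlapping projections, under a condition that is necessary and sufficient. We are not aware of an earlier extension of this kind. The proof is short and does not use Sudakov's theorem.

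Question (ii) is a compatibility problem. For measures of concordance such problems have been studied extensively, and positive semidefiniteness is a basic constraint (see \cite{HK}). In classification, Cover and Van Campenhout \cite{CV} showed that every monotone \emph{ordering} of the sets of features by their Bayes errors can occur. We prescribe the \emph{values} of $\delta$, for all choices of the response at once, and for every $\delta$ that satisfies (I), (C) and a continuity condition. For example, every matrix with unit diagonal and all other entries in $(0,1)$ is a matrix of Chatterjee correlations.

Both answers use additive secret sharing (see \cite{BL}): a variable is written as a sum of shares in such a way that every incomplete set of shares is pure noise. The shares are stored at a very fine scale, a device familiar from \cite{SP}. The new step is to do this inside an arbitrary density without any change to the prescribed projections.

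Section 2 fixes notation. Section 3 contains the main theorem, and Section 4 its consequences for independent complements and linkages. Section 5 answers question (ii), and Section 6 deals with inference when margins are known. Two auxiliary proofs are given in the Appendix.

\section{Notation and preliminaries}

We write $\I=[0,1]$ and $[\rho]=\{1,\ldots,\rho\}$, denote Lebesgue measure on $\I$ by $\lambda$, and identify the cyclic group $\Z_N$ with $\{0,\ldots,N-1\}$. For $\bV=(V_1,\ldots,V_\rho)$ and $S\subseteq[\rho]$ let $\bV_S=(V_i)_{i\in S}$. When a response is singled out, $\rho=d+1$ and $\bV=(\bX,Y)$. Copulas are identified with their probability measures. The set of $\rho$-dimensional copulas is $\mathcal{C}^\rho$, the uniform metric is $d_\infty$, the product copula is $\Pi_\rho$, and $A^S$ is the $S$-margin of $A$. If $(\bX,Y)\sim A$ and $K_A$ is the Markov kernel of $Y$ given $\bX$, then
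\begin{equation}\label{eq:measures}
\zeta^1(\bX,Y)=3\int_0^1\E\,\big|K_A(\bX,[0,y])-y\big|\,dy,\qquad
\xi(\bX,Y)=6\int_0^1\E\,\big|K_A(\bX,[0,y])-y\big|^2\,dy .
\end{equation}

The set $\mathcal{P}(\R^\rho)$ of Borel probability measures carries the metric
\[
W(\mu,\nu)=\inf\big\{\E\min(|\bV-\bV'|,1):\ \bV\sim\mu,\ \bV'\sim\nu\big\}.
\]
It is complete and induces weak convergence, which on $\mathcal{C}^\rho$ is the same as $d_\infty$-convergence. The total variation distance $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$ is weakly lower semicontinuous.

For a linear map $L$ from $\R^\rho$ to some Euclidean space, $L\nu$ denotes the image of $\nu$. We call $\nu$ \emph{completely dependent on $L$} if $x=\varphi(Lx)$ holds $\nu$-almost everywhere for some Borel map $\varphi$. Set
\[
e_L(\nu)=\inf_{\varphi\text{ Borel}}\int\min\big(|x-\varphi(Lx)|,1\big)\,d\nu(x).
\]
Both notions depend on $L$ only through $\ker L$.

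\begin{lem}\label{lem:usc}
The functional $e_L$ is upper semicontinuous with respect to $W$, and $e_L(\nu)=0$ if and only if $\nu$ is completely dependent on $L$.
\end{lem}
\begin{proof}
By the theorems of Lusin and Tietze the infimum may be restricted to continuous $\varphi$. Thus $e_L$ is an infimum of continuous functionals. If $e_L(\nu)=0$, then $\varphi_n(Lx)\to x$ in $\nu$-measure for suitable $\varphi_n$, and a subsequence converges almost everywhere. The converse is clear.
\end{proof}

We also need the following form of the Rokhlin lemma, which is proved in the Appendix.

\begin{lem}\label{lem:tower}
Let $w_1,\ldots,w_q\in\R^k\setminus\{0\}$, let $\gamma\in\mathcal{P}(\R^k)$ be absolutely continuous, and let $N\in\N$ and $\eta>0$. For almost every $s\in(0,\infty)^q$ there is a Borel set $E\subseteq\R^k$ such that the sets $E+\sum_j t_js_jw_j$, $t\in\{0,\ldots,N-1\}^q$, are pairwise disjoint and their union has $\gamma$-measure at least $1-\eta$.
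\end{lem}

\section{Complete dependence under prescribed margins}

Fix linear maps $L_1,\ldots,L_m$ on $\R^\rho$ and an absolutely continuous $\mu\in\mathcal{P}(\R^\rho)$. The associated Fr\'echet class is the closed convex set
\[
\mathcal{F}(\mu)=\{\nu\in\mathcal{P}(\R^\rho):\ L_i\nu=L_i\mu\text{ for }i=1,\ldots,m\}.
\]
Its absolutely continuous members form the set $\mathcal{F}_{ac}(\mu)$.

\begin{defi}
A nonzero linear map $L$ on $\R^\rho$ is \emph{free} if there is no $i$ with $\ker L_i\subsetneq\ker L$.
\end{defi}

Thus $L$ is free unless one of the prescribed projections is strictly more informative than $L$. A prescribed projection may itself be free. Freeness is necessary for complete dependence:

\begin{lem}\label{lem:necessary}
If $\ker L_i\subsetneq\ker L$ for some $i$, then no member of $\mathcal{F}(\mu)$ is completely dependent on $L$.
\end{lem}
\begin{proof}
We have $L=ML_i$ for a linear map $M$ that is not injective on the range of $L_i$. If $\nu$ is completely dependent on $L$, then $L_i\nu$ is carried by a Borel set that meets every fiber of $M$ in at most one point. By Fubini's theorem this is a Lebesgue null set in the range of $L_i$. Since $L_i\mu$ is absolutely continuous on that range, $\nu\notin\mathcal{F}(\mu)$.
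\end{proof}

The next lemma is the core of the paper. Its last assertion is used only in Section 6.

\begin{lem}\label{lem:key}
Let $L$ be free, $\varepsilon>0$ and $n\in\N$. There is a finite nonempty family $(\mu_\sigma)_{\sigma\in\Sigma}$ in $\mathcal{F}_{ac}(\mu)$ such that
\begin{enumerate}
\item $W(\mu_\sigma,\mu)<\varepsilon$ for every $\sigma$,
\item $e_L(\mu_\sigma)<\varepsilon$ for every $\sigma$,
\item $\big\|\,|\Sigma|^{-1}\sum_\sigma\mu_\sigma^{\otimes n}-\mu^{\otimes n}\big\|<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L$ is injective, $\mu$ itself will do. Otherwise we may assume, after an orthogonal change of coordinates, that $x=(z,y)\in\R^k\times\R^{\rho-k}$ and $Lx=z$, where $1\le k<\rho$. As $L$ is free, every $\ker L_i$ either equals $\ker L$ or contains a vector outside $\ker L$. So we can choose $v_1,\ldots,v_q\notin\ker L$, with $q\geq1$, such that
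\begin{equation}\label{eq:directions}
\text{for every } i,\quad \ker L_i=\ker L\quad\text{or}\quad L_iv_j=0\text{ for some }j.
\end{equation}
Let $f$ be a Borel density of $\mu$, and fix $0<\eta<\min(\varepsilon,1)/5$.

\emph{Step 1: A tower on which $f$ is almost invariant.}
Take a ball $J^0\subseteq\R^{\rho-k}$ with $\mu(\R^k\times J^0)\ge1-\eta$. Partition its closed $1$-neighborhood $J$ into Borel sets $J_1,\ldots,J_R$ of diameter at most $\eta$, and fix an integer $N\ge R/\eta$. For $s\in(0,\infty)^q$ and $t\in\{0,\ldots,N-1\}^q$ put $h(t)=\sum_jt_js_jv_j$. Translation is continuous in $L^1$, so for all sufficiently small $s$,
\begin{equation}\label{eq:small}
\max_{t,t'}|h(t)-h(t')|\le\eta,\qquad \sum_{t,t'}\int\big|f(x+h(t))-f(x+h(t'))\big|\,dx\le\eta .
\end{equation}
Lemma \ref{lem:tower}, applied with $w_j=Lv_j$ and $\gamma=L\mu$, provides such an $s$ and a Borel set $E\subseteq\R^k$ whose translates $E+Lh(t)$ are disjoint and have total $L\mu$-measure at least $1-\eta$. The sets $(E\times J)+h(t)$ are then disjoint too. Their union contains $\bigcup_t(E+Lh(t))\times J^0$, so it has $\mu$-measure at least $1-2\eta$. For $x\in E\times J$ define
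\[
g(x)=\min_t f(x+h(t)).
\]
Since $f(x+h(t))-g(x)\le\sum_{t'}|f(x+h(t))-f(x+h(t'))|$, summing over $t$ and using \eqref{eq:small} gives
\begin{equation}\label{eq:mass}
1-3\eta\le N^q\int_{E\times J}g(x)\,dx\le1 .
\end{equation}

\emph{Step 2: Cutting each fiber into $N$ pieces of equal mass.}
For $z\in E$ put
\[
G_r(z)=\int_{J_r}g(z,y)\,dy,\qquad c(z)=\frac1{N+R}\sum_{r=1}^RG_r(z).
\]
Remove from $E$ all points with $c(z)\in\{0,\infty\}$; this does not affect \eqref{eq:mass}. Form the list in which $r=1,\ldots,R$ appears $\lfloor G_r(z)/c(z)\rfloor$ times. It has at least $N$ entries, and we call the first $N$ of them $r(z,\ell)$, $\ell\in\Z_N$. These are Borel functions of $z$. The probability densities
\[
p_{z,\ell}(y)=\frac{g(z,y)\,\mathbf{1}_{J_{r(z,\ell)}}(y)}{G_{r(z,\ell)}(z)}
\]
satisfy
\begin{equation}\label{eq:below}
c(z)\sum_{\ell\in\Z_N}p_{z,\ell}(y)\le g(z,y),\qquad (z,y)\in E\times J .
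\end{equation}
Let $Z,T_1,\ldots,T_q,\Lambda$ be independent, where $Z$ has density proportional to $c$ on $E$ and the other variables are uniform on $\Z_N$. Given all of them, draw $Z'$ from the density $p_{Z,\Lambda}$. Let $\mu'$ be the law of
\begin{equation}\label{eq:V}
\bV=(Z,Z')+h(T),\qquad T=(T_1,\ldots,T_q).
\end{equation}
Set $\theta=N^{q+1}\int_Ec=\frac{N}{N+R}N^q\int_{E\times J}g$. Then $1-4\eta\le\theta<1$ by \eqref{eq:mass}. The density of $\theta\mu'$ at the point $(z,y)+h(t)$ is the left-hand side of \eqref{eq:below}, and hence is at most $f((z,y)+h(t))$. Consequently
\[
\mu=\theta\mu'+(1-\theta)\mu''
\]
for an absolutely continuous probability measure $\mu''$.

\emph{Step 3: Sharing the label $\Lambda$.}
Let $\sigma:E\to\Z_N$ be a Borel map. Repeat the construction \eqref{eq:V} with $\Lambda$ replaced by
\[
\Lambda_\sigma=\sigma(Z)+T_1+\cdots+T_q\pmod N .
\]
Call the resulting law $\mu'_\sigma$, and put $\mu_\sigma=\theta\mu'_\sigma+(1-\theta)\mu''$. Since $\mu'_\sigma\le N\mu'$, the measure $\mu_\sigma$ is absolutely continuous.

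For each $j$, the variable $\Lambda_\sigma$ is uniform and independent of $(Z,(T_l)_{l\ne j})$. Hence the law of $(Z,Z',(T_l)_{l\ne j})$ is the same in both constructions. So is the law of $(Z,T)$. If $L_iv_j=0$, then $L_i\bV$ is a function of the first of these vectors. If $\ker L_i=\ker L$, it is a function of the second. By \eqref{eq:directions}, $L_i\mu'_\sigma=L_i\mu'$ for all $i$, and therefore $\mu_\sigma\in\mathcal{F}_{ac}(\mu)$.

The two constructions can be coupled so that they have the same $(Z,Z')$. Together with \eqref{eq:small} this gives $W(\mu_\sigma,\mu)\le\eta$, which proves (1).

The translates of $E$ are disjoint, so $L\bV=Z+Lh(T)$ determines $Z$ and $T$. It therefore determines $\Lambda_\sigma$, and with it the set $J_{r(Z,\Lambda_\sigma)}$ that contains $Z'$. Under $\mu'_\sigma$ we can thus recover $\bV$ from $L\bV$ up to an error of at most $\eta$. Hence $e_L(\mu_\sigma)\le\eta+(1-\theta)\le5\eta$, which proves (2).

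\emph{Step 4: Choice of $\Sigma$.}
Partition $E$ into $H>n^2/\varepsilon$ Borel cells that are equally likely for $Z$. Let $\Sigma$ consist of all maps $E\to\Z_N$ that are constant on each cell. Choose $\sigma$ uniformly from $\Sigma$, and generate $n$ observations from $\mu_\sigma$ as above. Condition on which observations come from the component $\mu'_\sigma$, and on their values of $(Z,T)$. If these $Z$-values lie in distinct cells, then the corresponding labels $\Lambda_\sigma$ are independent and uniform, exactly as when sampling from $\mu$. The complementary event has probability at most $n^2/H$. This proves (3).
\end{proof}

We can now show that the obstruction in Lemma \ref{lem:necessary} is the only one.

\begin{thm}\label{thm:main}
Let $\mu\in\mathcal{P}(\R^\rho)$ be absolutely continuous, let $L_1,\ldots,L_m$ be linear maps, and let $\mathcal{M}$ be a nonempty, at most countable family of nonzero linear maps. Put
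\[
\mathcal{D}=\{\nu\in\mathcal{F}(\mu):\ \nu\text{ is completely dependent on every }L\in\mathcal{M}\}.
\]
Then $\mathcal{D}\neq\emptyset$ if and only if every $L\in\mathcal{M}$ is free. In that case $\mathcal{D}$ contains a dense $G_\delta$-subset of the closure of $\mathcal{F}_{ac}(\mu)$. In particular, $\mu$ is a weak limit of members of $\mathcal{D}$.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{lem:necessary}. Suppose that all $L\in\mathcal{M}$ are free. The closure $\mathcal{K}$ of $\mathcal{F}_{ac}(\mu)$ is a complete metric space with $\mu\in\mathcal{K}\subseteq\mathcal{F}(\mu)$. For $L\in\mathcal{M}$ and $p\in\N$, the set $\{\nu\in\mathcal{K}:e_L(\nu)<1/p\}$ is open in $\mathcal{K}$ by Lemma \ref{lem:usc}. It is dense, because Lemma \ref{lem:key} applies to every member of $\mathcal{F}_{ac}(\mu)$ in place of $\mu$. By Baire's theorem the intersection of these countably many sets is a dense $G_\delta$-set, and by Lemma \ref{lem:usc} it equals $\mathcal{D}\cap\mathcal{K}$.
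\end{proof}

\begin{cor}\label{cor:copula}
Let $A\in\mathcal{C}^\rho$ be absolutely continuous, let $\mathcal{S}$ be a family of sets with union $[\rho]$, and let $\varepsilon>0$. There is a copula $B$ with $d_\infty(A,B)<\varepsilon$ such that
\begin{enumerate}
\item $B^S=A^S$ for all $S\in\mathcal{S}$,
\item if $\bV\sim B$, then $\bV$ is almost surely a function of $\bV_S$ for every $S\subseteq[\rho]$ that is not a proper subset of a member of $\mathcal{S}$.
\end{enumerate}
In particular, for $1\le k<\rho$ one can keep all $k$-dimensional margins of $A$ and make any $k$ coordinates determine the others. For $k=\rho-1$, this keeps all proper margins and gives $\delta(\bX,Y)=1$ for every $\delta$ with property \textup{(C)}.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the projections $\pi_S(x)=x_S$. We have $\ker\pi_{S'}\subsetneq\ker\pi_S$ exactly if $S\subsetneq S'$. All members of the Fr\'echet class are copulas because $\mathcal{S}$ covers $[\rho]$.
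\end{proof}

\begin{exam}
Let $\Gamma$ be a family of nonempty subsets of $[d]$ that is closed under taking supersets. Let $\mathcal{S}$ consist of all singletons and of the sets $S\cup\{\rho\}$ with $S\subseteq[d]$, $S\notin\Gamma$. Under the copula $B$ of Corollary \ref{cor:copula}, $Y$ is a function of $\bX_S$ for every $S\in\Gamma$. For every other $S$, the vector $(\bX_S,Y)$ has the same law as under $A$.
\end{exam}

\begin{exam}
Consider the linear model $Y=\beta^\top\bX+\epsilon$, where $d\ge2$, $\bX$ has a density, and $\epsilon$ is standard normal and independent of $\bX$. Prescribe the law of $\bX$ and the laws of $(M\bX,Y-\beta^\top\bX)$ for finitely many non-injective linear maps $M$. The projection $(x,y)\mapsto x$ has a one-dimensional kernel, so it is free. Hence there is a noiseless response $\varphi(\bX)$ whose residual $\varphi(\bX)-\beta^\top\bX$ is exactly standard normal, is independent of the fitted value $\beta^\top\bX$, and is independent of every proper subvector of $\bX$.
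\end{exam}

\begin{remk}\label{rem:sharp}
It is not enough that the prescribed margins be absolutely continuous. The normalized surface measure on three quarters of the sphere in $\R^3$ has absolutely continuous bivariate margins. It is the only measure with these margins, and no coordinate is a function of the other two \cite[Section 2.4]{GKZ}.
\end{remk}

Under mild regularity, complete dependence is typical in the entire Fr\'echet class. The proof is in the Appendix.

\begin{prop}\label{prop:typical}
In Corollary \ref{cor:copula}, suppose that the density of $A$ is bounded away from $0$, and that each $A^S$, $S\in\mathcal{S}$, has a density that is continuous on the closed cube. Then the copulas satisfying \textup{(1)} and \textup{(2)} are co-meager among those satisfying \textup{(1)}.
\end{prop}

For $A=\Pi_\rho$, this says that under a typical $k$-wise independent copula any $k$ coordinates determine the others. The proposition also shows that, under its assumptions, the value of the multistochastic transport problem of \cite{GKZ} with continuous cost does not change if only plans concentrated on graphs are admitted.

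\section{Independent complements and linkages}

Adding auxiliary coordinates turns Theorem \ref{thm:main} into a statement about the given distribution itself. For $d=m=2$ and the two coordinate projections, the following result is Sudakov's theorem.

\begin{thm}\label{thm:complement}
Let $\bX$ have an absolutely continuous law $\mu$ on $\R^d$, and let $L_1,\ldots,L_m$ be non-injective linear maps on $\R^d$. The following statements are equivalent:
\begin{enumerate}
\item None of the kernels $\ker L_i$ is properly contained in another.
\item There is a Borel map $u:\R^d\to\I$ such that $U=u(\bX)$ is uniform and, for every $i$, $U$ is independent of $L_i\bX$ and $\bX$ is almost surely a function of $(L_i\bX,U)$.
\end{enumerate}
\end{thm}
\begin{proof}
On $\R^{d+1}$ consider the Fr\'echet class of $\mu\otimes\lambda$ defined by the maps $L_0'(x,t)=x$ and $L_i'(x,t)=(L_ix,t)$. Their kernels are $\{0\}\times\R$ and the nonzero spaces $\ker L_i\times\{0\}$. Thus (1) holds exactly if all of $L'_0,\ldots,L'_m$ are free. Statement (2) says exactly that some member of this class, namely the law of $(\bX,U)$, is completely dependent on each of $L_0',\ldots,L_m'$. Now apply Theorem \ref{thm:main}.
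\end{proof}

\begin{cor}\label{cor:birkhoff}
Under condition \textup{(1)} we have $\mu=\int_0^1\nu_t\,dt$, where, outside a null set of $t$, the measures $\nu_t$ are mutually singular, belong to $\mathcal{F}(\mu)$, and are completely dependent on every $L_i$.
\end{cor}
\begin{proof}
Let $\nu_t$ be the conditional law of $\bX$ given $U=t$. For almost every $t$ it is carried by $\{u=t\}$, and independence gives $L_i\nu_t=L_i\mu$. If $\bX=\varphi_i(L_i\bX,U)$ almost surely, then for almost every $t$ we have $x=\varphi_i(L_ix,t)$ for $\nu_t$-almost every $x$.
\end{proof}

For instance, every density on $\I^3$ with uniform bivariate margins is a mixture of measurable Latin squares. By these we mean laws with uniform bivariate margins under which any two coordinates determine the third. The finite counterpart of this statement, a three-dimensional Birkhoff--von Neumann theorem, is false (see \cite{LL}).

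Linkages \cite{LSS}, on which the construction of $\zeta^1$ rests, replace $\bX$ by its Rosenblatt transform $\bU$ \cite{Ro}. If $\bX$ has a density, then $\bU$ is uniform, and for every $k$ the vectors $(X_1,\ldots,X_k)$ and $(U_{k+1},\ldots,U_d)$ are independent and together determine $\bX$. This property refers to one fixed ordering of the coordinates. It can be achieved for all orderings by a single transformation.

\begin{thm}\label{thm:linkage}
For every absolutely continuous random vector $\bX$ in $\R^d$ there is a Borel map $\Psi:\R^d\to\I^d$ such that $\bU=\Psi(\bX)$ is uniform on $\I^d$ and the following holds. Whenever $S,S'\subseteq[d]$ satisfy $|S|+|S'|=d$, the vectors $\bX_S$ and $\bU_{S'}$ are independent, and $\bX$ is almost surely a function of $(\bX_S,\bU_{S'})$.
\end{thm}
\begin{proof}
Let $\mu$ be the law of $\bX$. Apply Theorem \ref{thm:main} to $\mu\otimes\lambda^{\otimes d}$ on $\R^{2d}$, using the projections onto $d$ of the $2d$ coordinates both as the prescribed maps and as $\mathcal{M}$. Their kernels have equal dimension, so they are all free. Let $(\bX',\bU')$ have a law in $\mathcal{D}$. Every $(\bX'_S,\bU'_{S'})$ with $|S|+|S'|=d$ has the same law as under $\mu\otimes\lambda^{\otimes d}$ and determines $(\bX',\bU')$. The choice $S=[d]$ gives $\bX'\sim\mu$ and $\bU'=\Psi(\bX')$ for a Borel map $\Psi$. So $(\bX,\Psi(\bX))$ has the same law as $(\bX',\bU')$.
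\end{proof}

\section{The range of a multivariate dependence measure}

We turn to question (ii). For $(\bX,Y)\sim A$, let $Q_A$ be the law of the random probability measure $K_A(\bX,\cdot)$. It belongs to the set $\mathcal{Q}$ of all probability measures on $\mathcal{P}(\I)$ with barycenter $\lambda$. This set is compact for weak convergence, which is metrized by the Wasserstein distance built on $W$.

\begin{defi}
A dependence measure $\delta$ is \emph{regular} if it satisfies (I) and (C), and if there is a continuous $\Phi:\mathcal{Q}\to\I$ such that $\delta(\bX,Y)=\Phi(Q_A)$ whenever $(\bX,Y)$ has copula $A$, in every dimension.
\end{defi}

This is the type of continuity studied by Ansari and Wiesel \cite{AW}, who verify it for many measures. By \eqref{eq:measures}, $\zeta^1$ and $\xi$ are integrals of continuous functions on $\mathcal{P}(\I)$ with respect to $Q_A$, so both are regular.

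\begin{thm}\label{thm:range}
Let $\delta$ be regular and $1\le k<\rho$. For all $S\subseteq[\rho]$ with $|S|\ge k$ and all $j\in[\rho]\setminus S$, let numbers $a(S,j)\in(0,1)$ be given such that $a(S',j)<a(S,j)$ whenever $S'\subsetneq S$. Then there is a checkerboard copula $B$, all of whose $k$-dimensional margins equal $\Pi_k$, such that $\bV\sim B$ satisfies
\[
\delta(\bV_S,V_j)=a(S,j)\qquad\text{for all these pairs }(S,j).
\]
\end{thm}

\begin{proof}
Call $S$ \emph{eligible} if $k\le|S|<\rho$. For $t\in\I$, let $Q_t\in\mathcal{Q}$ be the law of a random measure which, with probability $t$, is the point mass at a uniformly distributed point, and which otherwise equals $\lambda$. The function $g(t)=\Phi(Q_t)$ is continuous, and (I) and (C) give $g(0)=0$ and $g(1)=1$.

\emph{Step 1: A family of checkerboard copulas.}
Fix $N\ge2$ and an array $p=(p(S,j))$ with values in $\I$ that is non-decreasing in $S$. Let $\Theta,U_1,\ldots,U_\rho$ be independent and uniform on $\Z_N$. Given these variables, and independently for each pair $(S,j)$, set $M_{S,j}=U_j$ with probability
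\[
\min\big(1,\max(0,Np(S,j)-\Theta)\big),
\]
and otherwise let $M_{S,j}$ be a new uniform element of $\Z_N$. For eligible $S$ define the message
\[
M_S=\big(\Theta,(M_{S,j})_{j\notin S}\big)\in\Z_N^{1+\rho-|S|}.
\]
It is uniform and independent of $(U_i)_{i\in S}$. Independently for each $S$, choose shares $(C_{S,i})_{i\in S}$ uniformly among all families in this group with sum $M_S$. Every proper subfamily of these shares is uniform, and is independent of all the earlier variables and of the shares of all other sets.

By symmetry, the shares $(C_{S,i})_{S\ni i}$ consist of the same number $\kappa$ of digits for each $i$. Read them as the base-$N$ expansion of an integer $D_i\in\{0,\ldots,N^\kappa-1\}$. With further independent uniform variables $R_i$ on $\I$, put
\[
V_i=\frac{U_i}{N}+\frac{D_i+R_i}{N^{\kappa+1}},
\]
and let $B_p$ be the law of $\bV$. It is uniform on each cell of the grid of resolution $N^{\kappa+1}$.

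A set $S$ with $|S|=k$ holds all shares of $M_S$, but only a proper subfamily of the shares of any other message. As $M_S$ is uniform and independent of $(U_i)_{i\in S}$, all digits held by $S$ are independent and uniform. So $B_p$ is a checkerboard copula whose $k$-dimensional margins are $\Pi_k$.

Let $Q^p_{S,j}$ be the law of the conditional distribution of $V_j$ given $\bV_S$. It is a finite mixture of point masses, one for each cell of $\bV_S$. The weights are continuous in $p$, and each location is continuous wherever its weight is positive. Therefore
\[
F_{S,j}(p):=\Phi(Q^p_{S,j})=\delta(\bV_S,V_j)
\]
is continuous in $p$.

\emph{Step 2: The approximate values.}
Fix $(S,j)$. The vector $\bV_S$ determines $M_S$, and in particular $\Theta$.

If $\Theta+1\le Np(S,j)$, then $M_{S,j}=U_j$. The conditional law of $V_j$ given $\bV_S$ is then carried by $[U_j/N,(U_j+1)/N]$.

If $\Theta\ge Np(S,j)$, then monotonicity of $p$ shows that $U_j$ enters no message $M_{S'}$ with $S'\subseteq S$. Of every other message, $S$ holds only a proper subfamily of shares. So $U_j$ is conditionally uniform given $\bV_S$, and the conditional law of $V_j$ is within $W$-distance $1/N$ of $\lambda$.

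At most one value of $\Theta$ falls under neither case. Take new independent uniform variables $R',R''$ on $\I$. Consider the random measure that equals the point mass at $(U_j+R')/N$ if $\Theta+R''<Np(S,j)$, and equals $\lambda$ otherwise. Its law is $Q_{p(S,j)}$, and its expected $W$-distance from the conditional law of $V_j$ is at most $2/N$. Since $\Phi$ is uniformly continuous,
\begin{equation}\label{eq:approx}
\sup_{p}\,\max_{(S,j)}\big|F_{S,j}(p)-g(p(S,j))\big|\longrightarrow0\qquad(N\to\infty).
\end{equation}

\emph{Step 3: The exact values.}
Let $a_1<\cdots<a_r$ be the distinct prescribed values, and choose numbers
\[
0<b_0<a_1<b_1<\cdots<a_r<b_r<1.
\]
Let $t_l$ be the first point at which $g$ takes the value $b_l$. Then $t_0<\cdots<t_r$. Consider the box of all arrays $p$ with $p(S,j)\in[t_{l-1},t_l]$ whenever $a(S,j)=a_l$. Because $a$ is strictly increasing in $S$, every array in this box is non-decreasing in $S$.

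By \eqref{eq:approx}, for large $N$ each function $F_{S,j}-a(S,j)$ is negative on the face $p(S,j)=t_{l-1}$ and positive on the opposite face $p(S,j)=t_l$. The Poincar\'e--Miranda theorem (see \cite{Ku}) states that continuous functions on a box with this sign pattern have a common zero $p$. The copula $B_p$ has the required properties.
\end{proof}

\begin{cor}\label{cor:range}
Let $\delta$ be regular and satisfy \textup{(IG)}; for example, let $\delta=\zeta^1$ or $\delta=\xi$.
\begin{enumerate}
\item The closure of the set of attainable arrays $(\delta(\bV_S,V_j))_{S\ne\emptyset,\,j\notin S}$ consists of all $\I$-valued arrays that are non-decreasing in $S$.
\item Every $\rho\times\rho$ matrix with unit diagonal and off-diagonal entries in $(0,1)$ equals $(\delta(V_i,V_j))_{i,j}$ for a vector $\bV$ with a checkerboard copula.
\end{enumerate}
\end{cor}
\begin{proof}
Use Theorem \ref{thm:range} with $k=1$. In (1), monotonicity is necessary by (IG). If $a$ is non-decreasing, then $(1-t)a(S,j)+t|S|/\rho$ is attainable for every $t\in(0,1)$. For (2), let $a^*$ be the largest off-diagonal entry, and extend the matrix by $a(S,j)=1-(1-a^*)/|S|$ for $|S|\ge2$.
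\end{proof}

So every non-strict inequality between continuous functions of these values that holds for all copulas already follows from (N) and (IG). In particular, $1-\delta$ satisfies no triangle inequality, $S\mapsto\delta(\bV_S,V_j)$ need not be submodular, and the symmetrized matrix of pairwise values need not be positive semidefinite. The endpoints in (2) cannot be admitted without further conditions, since $\delta(V_1,V_2)=0$ forces $\delta(V_2,V_1)=0$, and since complete dependence is transitive.

\section{Inference with known margins}

B\"ucher and Dette \cite{BD} showed that bivariate confidence intervals for $\xi$ with sufficiently continuous endpoints cannot exclude the value $1$. One might hope that exact knowledge of the law of $\bX$, and of all other proper margins, would help. It does not, whatever measurable procedure is used. The proof follows the usual scheme of successive random refinement; see \cite{Sut} for a related pointwise impossibility result on conditional independence.

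\begin{thm}\label{thm:test}
In the setting of Theorem \ref{thm:main}, let every $L\in\mathcal{M}$ be free.
\begin{enumerate}
\item For every $n\in\N$ and $\varepsilon>0$ there is a random element $\nu$ of $\mathcal{D}$ with $\|\E\,\nu^{\otimes n}-\mu^{\otimes n}\|\le\varepsilon$.
\item Let $\psi_n:(\R^\rho)^n\to\I$ be Borel tests such that $\int\psi_n\,d\gamma^{\otimes n}\to1$ for every $\gamma\in\mathcal{F}_{ac}(\mu)$. Then $\limsup_n\int\psi_n\,d\nu^{\otimes n}=1$ for some $\nu\in\mathcal{D}$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\varepsilon\le1$; for (2) take $\varepsilon=1$. Let $L^{(1)},L^{(2)},\ldots$ list each member of $\mathcal{M}$ infinitely often. We construct random measures $\nu_0=\mu,\nu_1,\ldots$, each taking finitely many values in $\mathcal{F}_{ac}(\mu)$, together with constants $r_p>0$ and $n_1\le n_2\le\cdots$.

Suppose that $\nu_{p-1}$ has been defined. For (1) put $n_p=n$. For (2) choose $n_p$ larger than its predecessor and so large that $\E\int\psi_{n_p}\,d\nu_{p-1}^{\otimes n_p}\ge1-2^{-p}$. Set
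\[
\varepsilon_p=2^{-p}\min(\varepsilon,r_1,\ldots,r_{p-1}).
\]
Given $\nu_{p-1}$, draw $\nu_p$ uniformly from the family that Lemma \ref{lem:key} provides for $\nu_{p-1}$, $L^{(p)}$, $\varepsilon_p$ and $n_p$. By Lemma \ref{lem:usc} there is an $r_p>0$ such that $e_{L^{(p)}}<\varepsilon_p$ on the closed $r_p$-ball around each of the finitely many values of $\nu_p$.

The sequence $(\nu_p)$ is Cauchy, and its limit $\nu\in\mathcal{F}(\mu)$ satisfies $W(\nu,\nu_p)\le r_p$. Thus $e_{L^{(p)}}(\nu)<\varepsilon_p$ for all $p$, and so $\nu\in\mathcal{D}$. Assertion (3) of Lemma \ref{lem:key} passes to smaller sample sizes by taking margins. Moreover $\E\,\nu_l^{\otimes n_p}\to\E\,\nu^{\otimes n_p}$ weakly as $l\to\infty$. Lower semicontinuity of the total variation distance therefore gives
\[
\big\|\E\,\nu^{\otimes n_p}-\E\,\nu_{p-1}^{\otimes n_p}\big\|\le\sum_{l\ge p}\varepsilon_l\le2^{1-p}\varepsilon .
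\]
For $p=1$ this is (1). In case (2) it yields $\E\int(1-\psi_{n_p})\,d\nu^{\otimes n_p}\le3\cdot2^{-p}$. These bounds are summable, so $\int\psi_{n_p}\,d\nu^{\otimes n_p}\to1$ almost surely.
\end{proof}

\begin{cor}
Let $A\in\mathcal{C}^\rho$ be absolutely continuous, and let $\delta$ satisfy \textup{(N)} and \textup{(C)}. Let $\overline{\delta}_n$ be an $\I$-valued statistic such that $\mathbb{P}(\delta(\bX,Y)\le\overline{\delta}_n)\ge1-\alpha$ under every copula with the same proper margins as $A$. Then $\mathbb{P}(\overline{\delta}_n=1)\ge1-\alpha$ under $A$.
\end{cor}
\begin{proof}
Prescribe all $d$-dimensional margins, and let $\mathcal{M}$ consist of the projection $(x,y)\mapsto x$. The event $\{\overline{\delta}_n=1\}$ has probability at least $1-\alpha$ under every member of $\mathcal{D}$. Apply Theorem \ref{thm:test}(1) and let $\varepsilon\to0$.
\end{proof}

\section{Concluding remarks}

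For absolutely continuous distributions, lower-dimensional margins bound $\zeta^1(\bX,Y)$ from below through (IG), but they never give an upper bound smaller than $1$. Away from the boundary, (IG) is also the only relation between the dependence values themselves. Upper bounds therefore require assumptions of another kind, such as smoothness or monotonicity of the Markov kernel. The functions produced by Theorem \ref{thm:main} are only guaranteed to be measurable.

Three questions remain open. By Remark \ref{rem:sharp} the main theorem fails for some singular distributions, and we have no criterion in that case. Our proof uses that translations commute, so it does not cover general smooth nonlinear statistics in place of $L_1,\ldots,L_m$. Finally, Theorem \ref{thm:range} realizes only some of the boundary points of the set in Corollary \ref{cor:range}(1), and we do not know exactly which of them are attainable.

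\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{lem:tower}]
Let $t\in\Z^q$ act on the torus $\R^k/\Z^k$ by translation by $\sum_jt_js_jw_j$. For $t\ne0$ and $b\in\Z^k$, the equation $\sum_jt_js_jw_j=b$ holds only for a null set of $s$, because some $t_jw_j$ is nonzero. So the action is free for almost every $s$.

The Rokhlin lemma \cite{Co,KW} states the following. For a free measure-preserving $\Z^q$-action on a standard probability space and any $\eta'>0$, there is a measurable set whose images under $\{0,\ldots,N-1\}^q$ are disjoint and have total measure at least $1-\eta'$. After removing a null set, this set is Borel and the disjointness is exact. The image of $\gamma$ on the torus is absolutely continuous, so for small $\eta'$ it gives the uncovered part mass at most $\eta$. Let $E$ be the preimage of the set in $\R^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
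By Theorem \ref{thm:main} it suffices to show that $\mathcal{F}_{ac}(A)$ is dense in $\mathcal{F}(A)$. Let $f$ be the density of $A$. For $B\in\mathcal{F}(A)$, let $f_N$ be the density that spreads the $B$-mass of each cell of the grid of resolution $N$ uniformly over that cell. These checkerboard approximations converge weakly to $B$.

Let $P_S$ be the operator that integrates out the coordinates outside $S$. These operators are commuting projections and are contractions in the supremum norm. For $S\in\mathcal{S}$, the function $P_Sf_N$ consists of the cell averages of the continuous density $P_Sf$. Hence $\|P_S(f-f_N)\|_\infty\to0$. Put
\[
h_N=\Big(\mathrm{id}-\prod_{S\in\mathcal{S}}(\mathrm{id}-P_S)\Big)(f-f_N).
\]
Then $P_Sh_N=P_S(f-f_N)$ for all $S\in\mathcal{S}$, and expanding the product shows that $\|h_N\|_\infty\to0$.

Fix $t\in(0,1)$. As $f$ is bounded away from $0$, the function $(1-t)(f_N+h_N)+tf$ is nonnegative for large $N$. It is then the density of a member of $\mathcal{F}_{ac}(A)$, and these members converge weakly to $(1-t)B+tA$. Letting $t\to0$ completes the proof.
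\end{proof}

\end{document}
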